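\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\tens{\otimes}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}

\begin{document}

\baselineskip=15.5pt

\title[Frobenius inverse image of the Kummer surface]{Frobenius inverse image of the Kummer surface: a short proof of Ducrohet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 3$ and let $X$ be a smooth projective curve of genus 2 over $k$. The moduli space $S_X$ of semi-stable bundles of rank 2 with trivial determinant on $X$ is isomorphic to $\P^3$, and its non-stable points form the Kummer quartic $K_X$. Pulling back by the relative Frobenius $F:X\to X_1$ defines a rational map $V_S:S_{X_1}\dashrightarrow S_X$, the generalized Verschiebung, which sends $K_{X_1}$ onto $K_X$. The rest of $V_S^{-1}(K_X)$ comes from the stable bundles whose pull-back is strictly semi-stable.

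For $p=3$, Y. Laszlo and C. Pauly \cite[Section 6]{LP2} found that this residual surface is a second Kummer quartic. L. Ducrohet studied it by explicit equations for $p\leq 7$ in \cite{Du1}, and obtained the theorem below in \cite{Du2}. His proof, the only one we know of, rests on a detailed study of the Quot scheme $\mathcal{H}$ of rank 2 and degree 0 subsheaves of $F_*\O_X$. It involves slope estimates, an embedding of $\mathcal{H}$ as a determinantal locus in a moduli space of rank $p-2$ bundles, a $p$-curvature computation, and the Prym varieties of the double covers of $X$. It also quotes J. Tong's theorem \cite{To} that Raynaud's theta divisor $\Theta_B$ is smooth for a general $X$.

In this note we replace that study by two opposite bounds on the degree of the reduced residual surface $\bar H$. Each component of $\bar H$ occurs at least twice in $V_S^{-1}(K_X)$, which gives $\deg\bar H\leq 2(p-1)$. On the other hand, $\bar H$ contains the image in $K_{X_1}$ of the curve $[2]^*\Theta_B$, which gives $\deg\bar H\geq 2(p-1)$. As the bounds agree, all multiplicities are determined at once, including that of the intersection of $\bar H$ with $K_{X_1}$. We also give a direct proof of Tong's theorem in genus 2. No special treatment of $p=3$ is needed.

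Several ingredients are borrowed. The scheme $\mathcal{H}$, the description of its non-stable points, and the idea of reading normality on the boundary curve come from \cite{Du2}; here only the standard lower bound for $\dim \mathcal{H}$ is required. The use of the hyperelliptic involution to split $F^*E$ goes back to Laszlo and Pauly (\cite[Remark 6.2]{LP1}, as quoted in \cite[Section 5.1]{Du2}). The degeneration in Section \ref{secsmooth} is Tong's. He concludes by monodromy and by the absence of elliptic curves in the generic Jacobian, where we use a first-order computation.

\begin{theorem}[Ducrohet]\label{main}
For a general curve $X$ of genus 2 in characteristic $p\geq 3$, one has a scheme-theoretic equality
$$V_S^{-1}(K_X)=K_{X_1}+2\bar H,$$
where $\bar H\subset S_{X_1}$ is an integral normal surface of degree $2(p-1)$.
\end{theorem}

Here ``general'' means ``in a dense open subset of the moduli space of curves''. We write $J_X$ and $J_{X_1}$ for the Jacobians, $\Theta$ and $\Theta_1$ for their principal polarizations, $[2]$ for multiplication by 2, and $\equiv$ for numerical equivalence. The sheaf of traceless endomorphisms of a bundle $W$ is $\mathcal{E}nd_0(W)$.

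\section{Preliminaries}

\subsection{The moduli space}\label{submoduli}
We use the following classical facts (\cite{NR}; see \cite[Section 2]{Os} for odd characteristic). One has $S_X\cong\P^3$. The morphism
$$\pi:J_X\to S_X,\qquad \xi\mapsto[\xi\oplus\xi^{-1}],$$
satisfies $\pi^*\O(1)\equiv 2\Theta$. Its image $K_X$ is an integral quartic surface, singular at the points $\pi(\xi)$ with $\xi^2\cong\O_X$. We denote by $\pi_1$ the corresponding morphism for $X_1$.

The hyperelliptic involution $\imath$ acts on $J_X$ by $\xi\mapsto\xi^{-1}$. The automorphism $\imath^*$ of $\P^3$ therefore fixes $K_X$ pointwise, so it is the identity. Thus $\imath^*E\cong E$ for every stable point $E$ of $S_X$, and likewise for $S_{X_1}$.

\subsection{The Verschiebung and the residual surface}
The map $V_S$ is a morphism on the open set $U$ of points $[E]$ with $F^*E$ semi-stable, and it is dominant \cite[Theorem A.6]{Os}. Since $U$ contains the surface $K_{X_1}$, its complement in $\P^3$ is finite.

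Write $V_S^*\O(1)=\O(e)|_U$. We have $V_S\circ\pi_1=\pi\circ V_J$, where $V_J:J_{X_1}\to J_X$ is the isogeny $L\mapsto F^*L$, of degree $p^2$. Hence $e\,\Theta_1\equiv V_J^*\Theta$, and self-intersections give the well-known value $e=p$. So $V_S^{-1}(K_X)$ is a divisor on $U$ which extends uniquely to a divisor of degree $4p$ on $S_{X_1}$. We decompose it as
\begin{equation}\label{decomp}
V_S^{-1}(K_X)=mK_{X_1}+\sum_i m_iH_i,\qquad m,\,m_i\geq 1,
\end{equation}
where the $H_i$ are distinct integral surfaces other than $K_{X_1}$, and we put
$$\bar H=\sum_i H_i.$$

\subsection{The divisor $\Theta_B$}\label{subtheta}
Let $C$ be a smooth projective curve of positive genus. The sheaf $B_C=F_*\O_C/\O_{C_1}$ is a vector bundle of rank $p-1$ with $\chi(B_C)=0$, and the differential embeds it in $F_*\omega_C$. Let $\mathcal{P}$ be a Poincar\'e bundle on $C_1\times J_{C_1}$. Locally on $J_{C_1}$, the cohomology of $B_C\tens\mathcal{P}$ is computed, compatibly with base change, by a square matrix. The determinant of this matrix defines a subscheme $\Theta_{B_C}$ with support
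$$\{L\in J_{C_1}\mid H^0(B_C\tens L)\neq 0\}.$$
By M. Raynaud \cite[Section 4.1]{Ra} (see also \cite[Sections 1.1 and 1.2]{To}), it is a divisor, algebraically equivalent to $p-1$ times the principal polarization. For $C=X$ we simply write $B$ and $\Theta_B$.

\section{Two properties of the residual surface}

In this section $X$ is an arbitrary smooth curve of genus 2.

\subsection{The multiplicities}

\begin{proposition}\label{propmult}
In \eqref{decomp}, one has $m_i\geq 2$ for all $i$.
\end{proposition}

\begin{proof}
Let $E\in U$ be a stable bundle with $V_S(E)\in K_X$, and let $f$ be a local equation of $K_X$ at $V_S(E)$. A general point of $H_i$ is of this kind, so it suffices to show that the differential of $f\circ V_S$ vanishes at $E$.

The bundle $W=F^*E$ has a line subbundle $\xi$ of degree 0. If $\xi^2\cong\O_X$, then $K_X$ is singular at $[W]$, so $df=0$ at that point and we are done. Suppose that $\xi^2\not\cong\O_X$. Since $F$ commutes with the hyperelliptic involutions, $W\cong\imath^*W$ also has $\imath^*\xi\cong\xi^{-1}$ as a subbundle. The two subbundles are distinct, so $\xi\oplus\xi^{-1}\to W$ is injective. It is an isomorphism because both sides have degree 0.

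The first-order deformations of $W$ with trivial determinant form the space
$$H^1(\mathcal{E}nd_0(W))=H^1(\O_X)\oplus H^1(\xi^2)\oplus H^1(\xi^{-2}),$$
and the moduli property gives a linear map $\lambda$ from this space to $T_{[W]}S_X$. The first summand is tangent to the family $\eta\oplus\eta^{-1}$, $\eta\in J_X$. The other two are tangent to the universal families of extensions of $\xi^{\mp1}$ by $\xi^{\pm1}$, parameterized by the vector spaces $H^1(\xi^{\pm2})$. These three families have reduced bases and consist of strictly semi-stable bundles, so $f$ pulls back to zero on each of them. Hence $df\circ\lambda=0$.

As $E$ is stable, any tangent vector to $S_{X_1}$ at $E$ comes from a first-order deformation $E_\varepsilon$ with trivial determinant. Its image under $V_S$ is $\lambda(F^*E_\varepsilon)$, which is killed by $df$.
\end{proof}

\subsection{The semi-stable boundary}
Let $\mathcal{H}$ be the Quot scheme of subsheaves $E\subset F_*\O_X$ of rank 2 and degree 0, and let $G$ be the finite group of line bundles $N$ on $X_1$ with $F^*N\cong\O_X$. It acts on $\mathcal{H}$ by tensor product, since $F_*\O_X\tens N\cong F_*\O_X$.

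\begin{lemma}\label{lemdense}
All bundles in $\mathcal{H}$ are semi-stable, and the stable ones are dense.
\end{lemma}

\begin{proof}
If $N\subset E\subset F_*\O_X$ is a line bundle of degree $\geq0$, adjunction gives a non-zero map $F^*N\to\O_X$, so $N\in G$. Hence $E$ is semi-stable, and if it is not stable, one of its $G$-translates contains the subsheaf $\O_{X_1}$ of $F_*\O_X$.

By $E\mapsto L=E/\O_{X_1}$, the points of $\mathcal{H}$ containing $\O_{X_1}$ correspond to the invertible subsheaves $L\subset B$ of degree 0. Here $L^{-1}$ lies on the curve $\Theta_B$, and
$$\Hom(L,B)\subset\Hom(L,F_*\omega_X)=H^0(\omega_X\tens F^*L^{-1}).$$
The last space has dimension 1, except for the finitely many $L\in G$, where it has dimension 2. So the non-stable locus of $\mathcal{H}$ has dimension at most 1.

On the other hand, at a point $E$ with quotient $Q$, a Quot scheme has dimension at least $\dim\Hom(E,Q)-\dim\Ext^1(E,Q)$ \cite[Proposition 2.2.8]{HL}. In our case this number is
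$$\chi(E^\vee\tens Q)=\chi(X,F^*E^\vee)-\chi(X_1,E^\vee\tens E)=-2+4=2.$$
Thus every irreducible component of $\mathcal{H}$ meets the open set of stable bundles.
\end{proof}

\begin{proposition}\label{propboundary}
If $M\in J_{X_1}$ and $M^2\in\Theta_B$, then $\pi_1(M)\in\bar H$.
\end{proposition}

\begin{proof}
Consider
$$\mathcal{H}'=\{(E,N)\in\mathcal{H}\times J_{X_1}\mid \det E\tens N^2\cong\O_{X_1}\}$$
and the morphism $h:\mathcal{H}'\to S_{X_1}$, $(E,N)\mapsto[E\tens N]$. As $p$ is odd, $\mathcal{H}'$ is \'etale over $\mathcal{H}$, so the pairs with $E$ stable are dense in $\mathcal{H}'$ by Lemma \ref{lemdense}. For such a pair, $E\tens N$ is stable. Its pull-back is not, because adjunction gives a non-zero map $F^*(E\tens N)\to F^*N$. So $h(E,N)$ lies in the closed set $\bar H\cup(S_{X_1}\setminus U)$. By density, the whole image of $h$ lies in this set.

Now let $M^2\in\Theta_B$. Choose an injection $M^{-2}\to B$ and let $E$ be the inverse image of this subsheaf in $F_*\O_X$. It is an extension of $M^{-2}$ by $\O_{X_1}$, so $(E,M)\in\mathcal{H}'$ and $h(E,M)=\pi_1(M)$. This point lies in $U$, hence in $\bar H$.
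\end{proof}

\section{Smoothness of $\Theta_B$ for a general curve}\label{secsmooth}

\begin{theorem}[Tong \cite{To}]\label{thmtong}
For a general curve $X$ of genus 2, the divisor $\Theta_B$ is smooth.
\end{theorem}

\begin{proof}
The construction of $\Theta_B$ works in families and gives a proper scheme over the base, so its smoothness is an open condition. The moduli space of curves being irreducible, it is enough to find one example over an extension of $k$.

\medskip
\emph{Genus 1.} Let $Y$ be an ordinary elliptic curve. Then $H^0(B_Y)=0$, and the Verschiebung $J_{Y_1}\to J_Y$ is \'etale. A non-trivial $L\in J_{Y_1}$ has no cohomology, so
\begin{equation}\label{elliptic}
H^i(Y,F^*L)\xrightarrow{\ \sim\ }H^i(Y_1,B_Y\tens L),
\end{equation}
and the same holds in families. Thus $\Theta_{B_Y}$ is the kernel of the Verschiebung with the origin removed. In particular it is reduced.

\medskip
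\emph{The degeneration.} Glue two ordinary elliptic curves $Y$ and $Z$ at a point $o$. By \cite[Section 1]{DM}, $Y\cup Z$ is the special fibre of a stable curve $\mathcal{X}$ over $R=k[[t]]$ with
$$\widehat{\O}_{\mathcal{X},o}=k[[u,v]],\qquad t=uv,\qquad Y=\{v=0\},\qquad Z=\{u=0\}.$$
The generic fibre is smooth of genus 2. The Jacobian $\mathcal{J}$ of the Frobenius twist $\mathcal{X}_1$ is an abelian scheme over $R$ with special fibre $J_{Y_1}\times J_{Z_1}$ \cite[Sections 9.2 and 9.4]{BLR}. There is a Poincar\'e bundle, since $\mathcal{X}_1$ has a section.

The sheaf $\mathcal{B}=F_*\O_{\mathcal{X}}/\O_{\mathcal{X}_1}$ is flat over $R$, because $\O_{\mathcal{X}_1}\to F_*\O_{\mathcal{X}}$ is injective modulo $t$. Comparing the sequence $0\to\O_{Y\cup Z}\to\O_Y\oplus\O_Z\to k\to0$ with its Frobenius twist, we get
$$\mathcal{B}/t\mathcal{B}=B_Y\oplus B_Z.$$
The construction of Subsection \ref{subtheta} therefore gives a divisor $\mathcal{D}\subset\mathcal{J}$ with special fibre
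$$\Theta_{B_Y}\times J_{Z_1}+J_{Y_1}\times\Theta_{B_Z}.$$
This curve is smooth outside the points $z=(L,M)$ of $\Theta_{B_Y}\times\Theta_{B_Z}$. We claim that at each such $z$, the divisor $\mathcal{D}$ has formal equation $xy=t^2$. Then $z$ is isolated in the non-smooth locus of $\mathcal{D}$ over $R$. As that locus is proper over $R$, it does not meet the generic fibre, and the theorem follows.

Over $A=\widehat{\O}_{\mathcal{J},z}$, we may take the matrix computing the cohomology to have entries in the maximal ideal. It is then unique up to change of bases. Modulo $t$, it is the direct sum of the matrices for $Y$ and for $Z$, and each of these consists of a single local parameter, since $\Theta_{B_Y}$ and $\Theta_{B_Z}$ are reduced. So the matrix has the form
$$\begin{pmatrix}x&tb\\ tc&y\end{pmatrix},\qquad A=R[[x,y]],\quad b,c\in A,$$
and $\mathcal{D}$ has equation $xy=bc\,t^2$. It remains to prove that $b$ and $c$ are units. By symmetry we only treat $c$.

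\medskip
\emph{The first-order computation.} Let $\mathcal{L}$ be the line bundle on $\mathcal{X}_1\tens R/t^2$ given by $A\to A/(x,y,t^2)$. Multiplication by $t$ makes $\mathcal{B}\tens\mathcal{L}$ an extension of $(B_Y\tens L)\oplus(B_Z\tens M)$ by itself. Up to sign, $c(z)$ is the component
$$\delta:H^0(B_Y\tens L)\to H^1(B_Z\tens M)$$
of the connecting homomorphism. Let $s$ generate the first space; we show that $\delta(s)\neq 0$.

Trivialize $\mathcal{L}$ near $o$. There $s$ is the class of a function $g$ on $Y$, and we may assume $g(o)=0$. The differential of $s$ is a non-zero section of $\omega_Y\tens F^*L\cong\O_Y$, so it vanishes nowhere. Hence $g$ has a simple zero at $o$. Let $w$ be a function on $\mathcal{X}$ near $o$ which restricts to $g$ on $Y$ and to $0$ on $Z$. Then $w=\epsilon u$ for some unit $\epsilon$ of $k[[u,v]]$.

The section $(s,0)$ is lifted to $\mathcal{B}\tens\mathcal{L}$ by the class of $w$ near $o$, and by $0$ along $Z\setminus\{o\}$. Under the isomorphism \eqref{elliptic} for $Z$, the class $\delta(s)\in H^1(Z,F^*M)$ is therefore represented by the \v{C}ech cocycle
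$$(w/t)|_Z=(\epsilon/v)|_Z$$
on a punctured neighbourhood of $o$. This cocycle has a simple pole at $o$. If it were a coboundary, $F^*M\cong\O_Z$ would have a rational section with exactly one pole, of order 1. This is impossible on an elliptic curve.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Theorem \ref{thmtong} we may assume that $\Theta_B$ is smooth, and this is the only property of $X$ that we use. Put $d=\deg\bar H$. Taking degrees in \eqref{decomp} and applying Proposition \ref{propmult}, we get
\begin{equation}\label{upper}
4p=4m+\sum_i m_i\deg H_i\geq 4+2d,
\end{equation}
so $d\leq 2(p-1)$.

Since $[2]$ is \'etale, the divisor $[2]^*\Theta_B\equiv4(p-1)\Theta_1$ is smooth, and in particular reduced. Since $K_{X_1}$ is not a component of $\bar H$, the pull-back $\pi_1^*\bar H\equiv 2d\,\Theta_1$ is an effective divisor. By Proposition \ref{propboundary}, the difference
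$$\pi_1^*\bar H-[2]^*\Theta_B\equiv\bigl(2d-4(p-1)\bigr)\Theta_1$$
is still effective. As $\Theta_1$ is ample and $d\leq2(p-1)$, this forces
$$d=2(p-1)\qquad\text{and}\qquad\pi_1^*\bar H=[2]^*\Theta_B.$$
Equality then holds in \eqref{upper}, so $m=1$ and every $m_i$ equals 2. This is the equality of divisors
$$V_S^{-1}(K_X)=K_{X_1}+2\bar H.$$

Finally, if $\bar H$ were singular at a point $\pi_1(M)$, its local equation would lie in the square of the maximal ideal, and so would that of $\pi_1^*\bar H$ at $M$. This contradicts the smoothness of $[2]^*\Theta_B$. The singular locus of $\bar H$ is thus a closed subset of $\P^3$ disjoint from the surface $K_{X_1}$, so it is finite. Two components of $\bar H$ would meet along a curve of singular points, so the reduced surface $\bar H$ is integral. Being a hypersurface which is regular in codimension 1, it is normal by Serre's criterion. \qed

\end{document}
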